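\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\F}{{\cal F}}
\newcommand{\Up}{\Upsilon}
\newcommand{\no}{\noindent}
\def\eps{\varepsilon}
\def\til{\widetilde}
\def\ha{\widehat}
\def\sem{\setminus}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Imm}{Im}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf The Tangent Field of SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $\kappa\in(0,4]$ and real $\sigma$ with $\sigma^2<\frac12+\frac4\kappa$, we construct the integral of the $\sigma$-th power of the unit tangent along an SLE$_\kappa$ trace. The case $\sigma=0$ is the natural parametrization, and the case $\sigma=1$ is the displacement of the trace. These integrals are local, conformally covariant and reversible, and they are the only covariant functionals in a natural class. As an application, for $\kappa<4$ the trace satisfies a renormalized form of the flow line equation $\gamma'=e^{ih/\chi}$ of imaginary geometry. The proofs rest on a pathwise bound for a quadratic variation in terms of Green's energy.
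\end{abstract}

\section{Introduction}
The Schramm--Loewner evolution SLE$_\kappa$ (\cite{S}) is a random curve which, for $\kappa\in(0,4]$, is simple and has dimension $d=1+\kappa/8$. Two additive quantities are known to live on it. One is the displacement $\gamma(t)-\gamma(s)$. The other is the natural length (\cite{LS}\cite{LZ}\cite{LR}). On a smooth curve, they are the members $\sigma=1$ and $\sigma=0$ of the family
$$\int_s^t e^{i\sigma\arg\gamma'}\,|d\gamma|.$$
An SLE trace has no tangent, but expressions of this kind are common in the subject. Parafermionic observables weight a lattice curve by $e^{i\sigma\cdot\rm winding}$ (\cite{Sm}), and imaginary geometry starts from the formal equation $\gamma'=e^{ih/\chi}$, where $h$ is a Gaussian free field (\cite{Sh}\cite{MS}). The purpose of this paper is to construct the whole family pathwise.

Let $\gamma$ be a chordal SLE$_\kappa$ trace in the upper half-plane $\HH$ from $0$ to $\infty$. Let $Z_t$ map $\HH\sem\gamma[0,t]$ conformally onto $\HH$, with $\gamma(t)\mapsto0$ and $Z_t(z)\sim z$ at $\infty$. Put
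\begin{equation}\label{data}
\Up_t=\Imm Z_t/|Z_t'|,\qquad \theta_t=\arg Z_t,\qquad \Theta_t=\arg(Z_t/Z_t').
\end{equation}
So $\Up_t(z)$ is half the conformal radius, and $\Theta_t(z)$ is the direction at $z$ of the level line of $\theta_t$ running from the tip to $\infty$. We take $\Theta_t(z)$ continuous in $t$, with $\Theta_0(z)=\arg z$. For $\sigma\in\R$, let
\begin{equation}\label{M}
d_\sigma=1+\frac\kappa8(1-\sigma^2),\qquad
M^\sigma_t=c_\kappa^{-1}\,\Up_t^{d_\sigma-2}(\sin\theta_t)^{\frac8\kappa-1}e^{i\sigma\Theta_t},
\end{equation}
where $c_\kappa=\int_0^\pi(\sin x)^{8/\kappa-2}dx$. Let $\tau_\eps(z)=\inf\{t:\Up_t(z)\le\eps\}$. For a bounded Borel function $f$ with compact support in $\HH$, define
\begin{equation}\label{Aeps}
A^{\sigma,\eps}_t(f)=\int f(z)\,M^\sigma_{\tau_\eps(z)}(z)\,1\{0<\tau_\eps(z)\le t\}\,d^2z .
\end{equation}
This adds up the $\sigma$-th power of the local direction over an $\eps$-neighborhood of the trace. Its expected total variation has order $\eps^{-\kappa\sigma^2/8}$, so for $\sigma\ne0$ a limit can only come from cancellation.

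\begin{Theorem}\label{main}
Let $\kappa\in(0,4]$ and $\sigma^2<\frac12+\frac4\kappa$, i.e., $d_\sigma>d/2$. As $\eps\to0$, $A^{\sigma,\eps}_t(f)$ converges in probability, locally uniformly in $t$, to a continuous process $A^\sigma_t(f)$. The limit is constant while $\gamma$ is off the support of $f$, and has the following properties.
\begin{enumerate}[(i)]
\item It has finite $p$-variation for every $p>d/d_\sigma$, and $A^\sigma_t(f)+\int fM^\sigma_t\,d^2z$ is a martingale. It is the only continuous adapted process started from $0$, with locally finite $p$-variation for some $p<2$, for which this sum is a local martingale.
\item If $\phi$ maps $\HH$ conformally onto $D$, the same construction for $\phi\circ\gamma$ in $D$ converges to $A^\sigma_t\big((f\circ\phi)\,|\phi'|^{d_\sigma}e^{i\sigma\arg\phi'}\big)$.
\item $A^0$ is a constant multiple of the natural length, and $A^1_t(f)=\int_0^tf(\gamma)\,d\gamma$ for smooth $f$.
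\end{enumerate}
\end{Theorem}

For $0<s<t$, let $A^\sigma(s,t)=A^\sigma_t(f)-A^\sigma_s(f)$, where $f=1$ near $\gamma[s,t]$. In particular $A^1(s,t)=\gamma(t)-\gamma(s)$. The definition uses the domain, the whole past, and the direction of growth. The next theorem shows that the result belongs to the arc.

\begin{Theorem}\label{rev}
Let $\kappa$ and $\sigma$ be as above.
\begin{enumerate}[(i)]
\item Up to a factor $e^{2\pi ik\sigma}$, $k\in\mathbb Z$, which reflects the branch of $\Theta$, the number $A^\sigma(s,t)$ depends neither on the domain nor on the curve outside a slightly longer arc (see Lemma \ref{compare}).
\item Let $\ha A^\sigma(s,t)$ be the functional of the same arc for the time-reversal of $\gamma$, with initial branch $\Theta=\arg z+\pi$. Then a.s.\ $\ha A^\sigma(s,t)=e^{i\pi\sigma}A^\sigma(s,t)$ for all $0<s<t$.
\end{enumerate}
\end{Theorem}

We also prove that $\Theta$ may be replaced by a local average of $h/\chi$ (Theorem \ref{flow}). For $\sigma=1$ this turns the flow line equation into an identity between random variables. Finally, Theorem \ref{class} shows that no other covariant functional of weight greater than $d/2$ exists.

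The idea of the proof is as follows. Each $M^\sigma_t(z)$ is a local martingale, so the change in (\ref{Aeps}) between two scales is essentially a stochastic integral. When $\kappa\le4$, its integrand is dominated by that of the martingale used to couple SLE with the free field. By Hadamard's formula, its quadratic variation is then bounded by a Green's energy. This energy is controlled by the time Brownian motion spends near the boundary of a simply connected domain. No two-point estimate for SLE is needed.

The closest earlier work is that of Lawler and Sheffield \cite{LS}, who defined the natural length by the martingale property in (i) with $\sigma=0$. It was identified with the Minkowski content in \cite{LR}; see \cite{Z26} for a description by Hausdorff measure. The local martingales (\ref{M}) are of the vertex type studied in \cite{KM}, and $\sigma=8/\kappa-1$ gives the conjugate of Smirnov's observable. The exponent $\kappa\sigma^2/8$ agrees with the winding laws predicted in \cite{DB}\cite{WW}; rigorous winding estimates appear in \cite{Aru}. The use of Hadamard's formula is taken from the couplings in \cite{Dub}\cite{Sh}, and the condition $d_\sigma>d/2$ is analogous to the $L^2$ condition for imaginary chaos (\cite{JSW}). For imaginary $\sigma$, weighting by $M^\sigma$ gives $\Theta$ a constant drift, as in the skew whole-plane SLE that Zhan \cite{Z15} proved reversible. Theorem \ref{rev} (ii) is a pathwise counterpart of that symmetry for real $\sigma$.

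Our results fall short of a complete theory in three respects. We do not treat $\kappa>4$. We do not prove that the range of $\sigma$ is optimal. And the classification assumes conformal covariance; we have not proved a Hadwiger-type theorem under translation invariance alone.

Section \ref{prelim} fixes the notation. Section \ref{energy} contains the main estimate, and Section \ref{construction} proves Theorem \ref{main}. The flow line equation is derived in Section \ref{flowsec}, Theorem \ref{rev} in Section \ref{revsec}, and the classification in Section \ref{classsec}.

\section{Preliminary}\label{prelim}
\subsection{Symbols}
We fix $\kappa\in(0,4]$ and, until Section \ref{classsec}, a real $\sigma$ with $d_\sigma>d/2$. The superscript $\sigma$ is usually dropped. Let
$$a=\frac8\kappa-1\ge1,\qquad \lambda=d-d_\sigma=\frac{\kappa\sigma^2}8<\frac d2,\qquad \nu=2d_\sigma-d>0,\qquad \eps_n=e^{-n}.$$
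Constants $C$ may change from line to line. In pathwise estimates they may be random.

For a simple curve $\gamma$ in a simply connected domain $D$, growing from a prime end $x$ towards a prime end $y$, let $Z_0$ map $(D;x,y)$ conformally onto $(\HH;0,\infty)$. Let $g_t$ and $W_t$ be the Loewner maps and driving function of $Z_0(\gamma)$, and let $Z_t=g_t\circ Z_0-W_t$. Given a branch of $\Theta_0$, formulas (\ref{data})--(\ref{Aeps}) then make sense in $D$. For SLE$_\kappa$, $W/\sqrt\kappa$ is a Brownian motion, with filtration $(\F_t)$. Write $D_t=D\sem\gamma[0,t]$. By Koebe's theorem, $\Up_t(z)/\dist(z,\partial D_t)\in[1/2,2]$.

Let $G_t$ be the Green's function of $D_t$, with singularity $-\log|z-w|$. Write $Y_t=\Imm Z_t$ and $1/Z_t=Q_t-iP_t$, so that $P_t=\sin\theta_t/|Z_t|>0$. The Loewner equation and It\^o's formula give
\begin{gather}
d\log Y=-2|Z|^{-2}dt,\qquad d\log Z'=-2Z^{-2}dt,\qquad d\log\Up=-4P^2dt,\label{ode}\\
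d\theta=(\kappa-4)PQ\,dt+P\,dW,\qquad d\Theta=(\kappa-8)PQ\,dt+P\,dW,\label{sde}\\
dG_t(z,w)=-4P_t(z)P_t(w)\,dt.\label{had}
\end{gather}

Fix a smooth probability density $\rho$ supported in $[0,1]$. If $X^\eps$ depends on a cutoff $\eps$, we write $X^{(n)}=\int\rho(x)X^{e^{x-n}}dx$.

\subsection{Known results}
We use the following facts about SLE$_\kappa$ in $\HH$, $\kappa\le4$, together with standard distortion and Beurling estimates (\cite{Law}\cite{Pom}).
\begin{enumerate}[(F1)]
\item The trace is simple, lies in $\HH$ for $t>0$, and tends to $\infty$ (\cite{RS}). So $Z_t^{-1}(w)$ is jointly continuous on $[0,\infty)\times\overline\HH$. For each $z$, a.s.\ $\sin\theta_t(z)\to0$ as $t\to\infty$ (\cite{S2}).
\item $\PP[\dist(z,\gamma)\le\eps]\le C\eps^{2-d}$, locally uniformly in $z\in\HH$ (\cite{Bef}).
\item There is $\beta>0$ such that, for every $T$, a.s.\ $y|(Z_t^{-1})'(iy)|\le Cy^\beta$ for $t\le T$ and $y\le1$ (\cite{RS}\cite{JL}).
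\item The trace has locally finite $p$-variation for $p>d$ (\cite{Wer}). For a Jordan curve of finite $p$-variation, $p<2$, bounding a domain $\Omega$, the Young integral of a smooth $f$ satisfies $\oint f\,dz=2i\int_\Omega\bar\partial f\,d^2z$ (\cite{BNQ}).
\item The time-reversal of the trace is, up to a time-change, an SLE$_\kappa$ trace from $\infty$ to $0$ (\cite{Z08}).
\end{enumerate}
In view of (F1), we set $M_\infty(z)=0$.

\subsection{The local martingales}
From (\ref{ode}) and (\ref{sde}), It\^o's formula gives
\begin{equation}\label{dM}
dM=M\,(aQ+i\sigma P)\,dW,\qquad |M\,(aQ+i\sigma P)|\le C\,\Up^{d_\sigma-2}P .
\end{equation}
The inequality holds because $\sin^a\theta\le\sin\theta$. This is the essential use of $\kappa\le4$.

Fix $z$, and let $\PP^*$ be the law obtained by weighting with the bounded martingales $M^0_{t\wedge\tau_\eps}(z)$. Under $\PP^*$ every $\tau_\eps$ is finite, and $W$ has drift $(8-\kappa)Q$. In the time $s=\frac14\log(\Up_0/\Up)$, we get
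\begin{equation}\label{star}
d\theta=4\cot\theta\,ds+\sqrt\kappa\,dB_s,\qquad d\Theta=\sqrt\kappa\,dB_s,\qquad d\log Y=-2\sin^{-2}\theta\,ds,
\end{equation}
where $B$ is a $\PP^*$-Brownian motion. It follows that
\begin{equation}\label{two}
\Up^{-d}\cos\theta\quad\mbox{and}\quad \Up^{-d}\,Y^2\sin\theta\quad\mbox{are $\PP^*$-local martingales.}
\end{equation}

\begin{Lemma}\label{moment}
Let $0<q<1$. For $z$ in a compact subset of $D$ and small $\eps$,
$$\EE\big[|M_{\tau_\eps}||Z_{\tau_\eps}|^q;\,\tau_\eps<\infty\big]\le C\eps^{qd/2-\lambda}.$$
\end{Lemma}
{\bf Proof.} The left side equals $\eps^{-\lambda}M^0_0(z)\,\EE^*|Z_{\tau_\eps}|^q$. We have $|Z|^q=(Y^2\sin\theta)^{q/2}(\sin\theta)^{-3q/2}$, and (\ref{two}) gives $\EE^*[Y_{\tau_\eps}^2\sin\theta_{\tau_\eps}]\le C\eps^d$. By H\"older's inequality it remains to bound $\EE^*[\sin^{-b}\theta_{\tau_\eps}]$ for $b=3q/(2-q)<3$. The invariant law $m$ of $\theta$ in (\ref{star}) has density proportional to $\sin^{8/\kappa}$, so $\int\sin^{-b}dm<\infty$. The diffusion $\sin\theta$ is stochastically increasing in its initial value. Hence the expectation is at most $\int\sin^{-b}dm$ divided by $m\{x:\sin x\le\sin\theta_0\}$. $\Box$

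\section{The Energy Estimate}\label{energy}
The first two lemmas are deterministic.

\begin{Lemma}\label{occ}
For every $t$, $\eps>0$ and $z\in D_t$,
$$\int_{\Up_t\le\eps}G_t(z,w)\,d^2w\le C\eps^2,\qquad
\int_{\eps/e\le\Up_t\le\eps}G_t(z,w)\,d^2w\le C\eps^2\Big(\frac{\Up_t(z)}\eps\Big)^{1/2},$$
with a universal constant $C$.
\end{Lemma}
{\bf Proof.} Each integral is $\pi$ times the expected time spent in the set by a Brownian motion from $z$, killed on leaving $D_t$. A point with $\Up_t\le\eps$ is within $2\eps$ of $\partial D_t$. Since $D_t$ is simply connected, a Brownian motion from such a point is killed before time $\eps^2$ with probability bounded below. The strong Markov property gives the first bound. For the second, we may assume that $\Up_t(z)/\eps$ is small. To reach the set, the motion must then travel a distance of order $\eps$, and Beurling's estimate gives the extra factor. $\Box$

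\begin{Lemma}\label{key}
Suppose $\gamma$ has zero area. For every Borel set $K\subset D$,
$$\int_0^\infty\Big(\int_KP_t\,1\{\Up_t\le\eps\}\,d^2z\Big)^2dt\le C\eps^2\,{\rm Area}\{z\in K:\tau_\eps(z)<\infty\}.$$
\end{Lemma}
{\bf Proof.} Expand the square as an integral over pairs $(z,w)$. At the cost of a factor $2$, we may restrict to $\tau_\eps(w)\le\tau_\eps(z)<\infty$. From (\ref{had}),
$$\int_{\tau_\eps(z)}^\infty P_t(z)P_t(w)\,dt\le\tfrac14\,G_{\tau_\eps(z)}(z,w).$$
For fixed $z$, all these $w$ satisfy $\Up_{\tau_\eps(z)}(w)\le\eps$. So Lemma \ref{occ}, applied in the single domain $D_{\tau_\eps(z)}$, bounds the integral over $w$ by $C\eps^2$. $\Box$

\vskip3mm
Now let $\gamma$ be an SLE$_\kappa$ trace in $D$, let $K\subset D$ be a bounded Borel set, and let $f$ be bounded and vanish off $K$. We allow $K$ to reach $\partial D$, because this is needed in Section \ref{revsec}. Define
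$$U^\eps_t=\int fM_t\,1\{\Up_t>\eps\}\,d^2z,\qquad
N^\eps_t=A^\eps_t(f)+U^\eps_t=\int fM_{t\wedge\tau_\eps}1\{\Up_0>\eps\}\,d^2z.$$
Then $N^\eps$ is a bounded martingale. Choose $k_0$ such that $\Up_0\le\eps_{k_0}$ on $K$. For $k\ge k_0$, let $m_k={\rm Area}\{z\in K:\tau_{\eps_k}(z)<\infty\}$ and
$$b_k=\eps_k^{d_\sigma-1}(\EE m_k)^{1/2}+\int_K|M_0|\,1\{\eps_{k+1}<\Up_0\le\eps_k\}\,d^2z.$$

\begin{Proposition}\label{mart}
Suppose $\sum b_k<\infty$. There is a continuous $L^2$-bounded martingale $N$ such that
$$\big\|\sup_t|N_t-N^\eps_t|\big\|_2\le C\|f\|_\infty\sum_{j\ge k}b_j,\qquad \eps\le\eps_k.$$
Almost surely $N^{(n)}\to N$ uniformly, and $\liminf_{t\to\infty}\int_K|M_t|\,d^2z=0$.
\end{Proposition}
{\bf Proof.} Let $\eps_{k+1}\le\eps'<\eps\le\eps_k$. By (\ref{dM}) and the stochastic Fubini theorem, $N^{\eps'}-N^\eps$ is its initial value plus an integral against $dW$, whose integrand is at most
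\begin{equation}\label{vol}
C\|f\|_\infty\,\eps_k^{d_\sigma-2}\int_KP_t\,1\{\Up_t\le\eps_k\}\,d^2z.
\end{equation}
Fubini's theorem applies since $\int P_t^2\,1\{\eps'<\Up_t\le\eps\}\,dt\le1/4$ for each $z$. Lemma \ref{key} and Doob's inequality give $\|\sup_t|N^{\eps'}_t-N^\eps_t|\|_2\le C\|f\|_\infty b_k$. Summing over $k$ proves both statements about convergence.

Let $V_t=\int_K\Up_t^{d_\sigma-2}P_t\,d^2z$. By Lemma \ref{key}, $\|V\|_{L^2(dt)}\le C\sum\eps_k^{d_\sigma-1}m_k^{1/2}$, which is a.s.\ finite. Let $R_t=\sqrt t+\sup_{u\le t}|W_u|$. If $|Z_0(z)|\ge10R_t$, then $|Z_u-Z_0|\le|Z_0|/2$ for $u\le t$, and (\ref{ode}) gives $|M_t|\le C|M_0|$. Otherwise $|Z_t|\le CR_t$, so $\sin\theta_t\le CR_tP_t$. Thus
$$\int_K|M_t|\,d^2z\le CR_tV_t+C\int_K|M_0|\,1\{|Z_0|\ge10R_t\}\,d^2z.$$
The last term tends to $0$. The law of the iterated logarithm gives $\int_1^\infty R_t^{-2}dt=\infty$, so $\liminf R_tV_t=0$. $\Box$

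\section{Construction of the Functionals}\label{construction}
In this section $D=\HH$ and $K\subset\HH$ is compact. By (F2), $b_k\le C\eps_k^{\nu/2}$, so Proposition \ref{mart} applies.

\subsection{Points near the past of the trace}
\begin{Lemma}\label{shell}
Almost surely, for every $T$ there is $C$ such that
$$\int_K|M_t|\,1\{\Up_t\le\eps_n\}\,d^2z\le Cn\,\eps_n^{d_\sigma},\qquad t\le T,\ n\ge1.$$
\end{Lemma}
{\bf Proof.} On $K$, $|Z_t|$ is bounded for $t\le T$. Let $z_j=Z_t^{-1}(i2^j)$. The formula for the Green's function of $\HH$ shows that $\sin\theta_t\le CG_t(z_j,\cdot)$ where $2^j\le|Z_t|<2^{j+1}$. By (F3), $\Up_t(z_j)\le C2^{j\beta}$. So Lemma \ref{occ} gives
$$\int_K\sin\theta_t\,1\{\eps_{k+1}<\Up_t\le\eps_k\}\,d^2z\le C\eps_k^2\sum_{j\le C}\min\{1,(2^{j\beta}/\eps_k)^{1/2}\}\le Ck\,\eps_k^2.$$
Multiply by $\eps_k^{d_\sigma-2}$ and sum over $k\ge n$. $\Box$

\begin{Lemma}\label{far}
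Almost surely, for all $s<t$ and all compact $K\subset\HH\sem\gamma[s,t]$,
$$\int_K|M_{\tau_\eps}|\,1\{s<\tau_\eps\le t\}\,d^2z\to0\quad\mbox{as }\eps\to0.$$
\end{Lemma}
{\bf Proof.} By (F1), $Z_s(K\cap D_s)$ has positive distance from $Z_s(\gamma[s,t])$. So there is $c>0$ such that $|Z_u|\ge c(1+|Z_s|)$ on $K\cap D_s$ for $u\in[s,t]$. From (\ref{ode}), $|M_u|\le C|M_s|$ and $\Up_s\le C\Up_u$ there. The integral is therefore at most
\begin{equation}\label{farbound}
C\int_K|M_s|\,1\{\Up_s\le C\eps\}\,d^2z,
\end{equation}
which tends to $0$ by Lemma \ref{shell}. $\Box$

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{shell}, $U_t=\int fM_t\,d^2z$ converges absolutely, and $U^\eps\to U$ locally uniformly. Hence $A^\eps(f)=N^\eps-U^\eps$ converges to $A(f):=N-U$ in the stated sense, and $A^{(n)}(f)$ converges almost surely. Each $A^\eps(f)$ is continuous, because the level sets of the real analytic function $\Up_t$ have zero area. So $A(f)$ is continuous. By Lemma \ref{far}, it is constant while $\gamma$ is off the support of $f$, and in particular for large $t$. The last claim of Proposition \ref{mart} then gives $A_\infty(f)=N_\infty$.

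\vskip2mm
\no(i) Let $\eta_n=n^2\eps_n^{d_\sigma}$, and write
$$A=A^{\eps_n}+(N-N^{\eps_n})-(U-U^{\eps_n}).$$
For large $n$ the last term is at most $\eta_n/6$ on $[0,T]$. So on an interval where $A$ changes by more than $\eta_n$, one of the first two terms changes by more than $\eta_n/3$. The expected total variation of $A^{\eps_n}$ is at most $C\eps_n^{-\lambda}$, and $\EE|N_\infty-N^{\eps_n}_\infty|^2\le C\eps_n^\nu$. Hence the maximal number of disjoint intervals on which one of these two terms changes by more than $\eta_n/3$ has expectation at most
$$C\eps_n^{-\lambda}/\eta_n+C\eps_n^\nu/\eta_n^2\le Cn^{-2}\eps_n^{-d}.$$
For the martingale term we used its successive exit times from discs of radius $\eta_n/6$. By the Borel--Cantelli lemma, for large $n$ every partition of $[0,T]$ has at most $\eps_n^{-d}$ increments of $A$ larger than $\eta_n$. Since $\sum\eps_{n+1}^{-d}\eta_n^p<\infty$ when $pd_\sigma>d$, the $p$-variation is finite.

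Uniqueness holds because $d/d_\sigma<2$, and a continuous local martingale with locally finite $p$-variation for some $p<2$ is constant.

\vskip2mm
\no(ii) Under $\phi$, $\Up$ is multiplied by $|\phi'|$, $\theta$ is unchanged, and $\arg\phi'$ is added to $\Theta$. So the approximation in $D$ is the approximation in $\HH$ for the stated test function, with the cutoff $\eps/|\phi'(z)|$ in place of $\eps$. On $K$ the two cutoffs are comparable. By (\ref{vol}) and Lemma \ref{key}, the two martingales differ by $O(\eps^{\nu/2})$ in $L^2$. The two terms $U^\eps$ have the same limit by Lemma \ref{shell}. This also shows that $A^{(n)}$ converges almost surely in $D$.

\vskip2mm
\no(iii) For $\sigma=0$ and $f\ge0$, $A(f)$ is nondecreasing, and the martingale property in (i) is the definition of the natural length in \cite{LS}.

Let $\sigma=1$ and let $f$ be smooth. Let $\ell_{t,x}$ be the curve $r\mapsto Z_t^{-1}(re^{ix})$ from $\gamma(t)$ to $\infty$. It is locally rectifiable by (F3) and the distortion theorem. Using polar coordinates for $Z_t$, we find
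$$U_t=c_\kappa^{-1}\int_0^\pi\Big(\int_{\ell_{t,x}}f\,dz\Big)\sin^{a-1}x\,dx.$$
The region to the left of the simple curve $\gamma[0,t]\cup\ell_{t,x}$ is $\{\theta_t>x\}$. Applying (F4) to this region and averaging over $x$ gives
$$\int_0^tf(\gamma)\,d\gamma+U_t=2i\int H(\theta_t)\,\bar\partial f\,d^2z,\qquad H(\theta)=c_\kappa^{-1}\int_0^\theta\sin^{a-1}x\,dx.$$
By (\ref{sde}), $H(\theta_t)$ is a bounded martingale; it is Schramm's passage probability (\cite{S2}). The Young integral has finite $p$-variation for $p>d$, so it equals $A^1_t(f)$ by (i). $\Box$

\section{The Flow Line Equation}\label{flowsec}
Let $\kappa<4$ and $\chi=\frac2{\sqrt\kappa}-\frac{\sqrt\kappa}2$. By Theorem 1.1 of \cite{MS}, $\gamma$ can be coupled with a Gaussian free field $h$ on $\HH$ as follows. Given $\F_T$ at a finite stopping time $T$, $h$ is the sum of a zero boundary field with covariance $G_T$ and the harmonic function
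\begin{equation}\label{mean}
\frac2{\sqrt\kappa}\Big(\frac\pi2-\theta_T\Big)-\chi\arg Z_T'.
\end{equation}
With this convention, the formal direction of $\gamma$ is $h/\chi+\pi/2$.

The field has a jump across the trace, so we read it at $z$ when $z$ lies straight ahead of the tip. Let $T_n(z)=\inf\{t\ge\tau_{\eps_n}(z):\theta_t(z)=\pi/2\}$. When $T_n(z)<\infty$, let $r_n(z)=\Up_{T_n(z)}(z)$, and let $h_n(z)$ be the average of $h$ over the disc with center $z$ and radius $r_n(z)/4$. Define
$$\mu_n(dz)=c_\kappa^{-1}\,r_n(z)^{d-2}\,1\{T_n(z)<\infty\}\,d^2z .$$

\begin{Theorem}\label{flow}
There is a universal constant $v>0$ such that, in $L^2$,
$$A^\sigma_\infty(f)=e^{v\sigma^2/(2\chi^2)}\lim_{n\to\infty}\int f\,r_n^{-\kappa\sigma^2/8}\,e^{i\sigma(h_n/\chi+\pi/2)}\,d\mu_n .$$
In particular, $\mu_n$ converges to the natural length measure $A^0_\infty$, and for smooth $f$,
$$\int f(\gamma)\,d\gamma=e^{v/(2\chi^2)}\lim_{n\to\infty}\int f\,r_n^{-\kappa/8}\,e^{i(h_n/\chi+\pi/2)}\,d\mu_n .$$
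\end{Theorem}
{\bf Proof.} Write $T=T_n$, with $n$ large. We first show that $\int fM_T\,d^2z$ is close to $A_\infty(f)$. By (\ref{two}), $\EE^*[|\cos\theta_{\tau_{\eps_k}}|;T>\tau_{\eps_k}]\le e^{-d(k-n)}$ for $k\ge n$. The drift in (\ref{star}) points towards $\pi/2$. So by comparison with Brownian motion, $\theta$ started from $x$ avoids $\pi/2$ for time $1/4$ with probability at most $C|\cos x|$. Thus $\PP^*[T>\tau_{\eps_k}]\le Ce^{-d(k-n)}$. Since $\lambda<d$, it follows that
\begin{equation}\label{over}
\EE|M_T(z)|\le C\eps_n^{-\lambda},
\end{equation}
and that $M_{T\wedge\tau_{\eps_k}}\to M_T$ in $L^1$ as $k\to\infty$, uniformly on $K$. Stopping each $M(z)$ at $T(z)$ does not affect the bound (\ref{vol}). Summing over scales, we get $\|\int fM_T\,d^2z-N_\infty\|_2\le C\eps_n^{\nu/2}$.

Given $\F_{T(z)}$, the variable $h_n(z)$ is Gaussian. Its mean is $\chi(\Theta_T-\pi/2)$ by (\ref{mean}). Its variance is a universal constant $v$, because the radius of the disc is a fixed fraction of the conformal radius. So if $X(z)$ is the density with respect to $d^2z$ in the statement, including the constant, then $\EE[X(z)|\F_{T(z)}]=M_T(z)$. It remains to show that $\int f\,(X-M_T)\,d^2z\to0$ in $L^2$.

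Expand the second moment, and consider pairs with $T(w)\le T(z)<\infty$. For jointly Gaussian $\xi_1,\xi_2$, we have $|{\rm Cov}(e^{i\xi_1},e^{i\xi_2})|\le|{\rm Cov}(\xi_1,\xi_2)|$. Let $\omega_w$ be the uniform probability measure on the disc at $w$. Conditioning on $\F_{T(z)}$, and using that $G_{T(z)}$ is superharmonic on the disc at $z$, we bound the contribution of the pair by
$$C\,|M_T(z)|\;r_n(w)^{d_\sigma-2}\int G_{T(z)}(z,\cdot)\,d\omega_w .$$
The integral of $\omega_w$ over those $w$ with $\eps_{k+1}<r_n(w)\le\eps_k$ is a measure with bounded density, carried by $\{\Up_{T(z)}\le C\eps_k\}$. By Lemma \ref{occ}, the integral over all $w$ is at most $C|M_T(z)|\sum_{k\ge n}\eps_k^{d_\sigma}$. With (\ref{over}), the second moment is at most $C\eps_n^{d_\sigma-\lambda}=C\eps_n^\nu$. The last formula follows from Theorem \ref{main} (iii). $\Box$

\section{Locality and Reversibility}\label{revsec}
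\subsection{Locality}
The increment of $A^{(n)}(f)$ over $[s,t]$ can be written as
\begin{equation}\label{In}
I_n(f)=\int f(z)\int_s^tM_u(z)\,\rho(n+\log\Up_u(z))\,\big(-d_u\log\Up_u(z)\big)\,d^2z .
\end{equation}
This makes sense for any simple curve, and does not depend on the parametrization. By Lemma \ref{far}, a.s.\ $I_n(1_V)\to A(s,t)$ for all $0<s<t$ and all small neighborhoods $V$ of $\gamma[s,t]$. So the following lemma is the precise form of Theorem \ref{rev} (i).

\begin{Lemma}\label{compare}
Almost surely, the following holds for an SLE$_\kappa$ trace $\gamma$ in $D$. Let $0<r<s<t$. Let $\til\gamma$ be any simple curve, growing in any simply connected domain with two marked prime ends, that contains $\gamma[r,t]$ as an oriented subarc. Define $\til I_n$ from $\til\gamma$ by (\ref{In}), for the arc $\gamma[s,t]$. Then there are an integer $k$ and a neighborhood $V$ of $\gamma[s,t]$ such that
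$$\til I_n(f)-e^{2\pi ik\sigma}I_n(f)\to0$$
for every bounded Borel $f$ vanishing off $V$. Here $2\pi k$ is the boundary value of $\til\Theta_u-\Theta_u$ on the common arc.
\end{Lemma}
{\bf Proof.} Choose $q<1$ with $qd/2>\lambda$. By Lemma \ref{moment}, a.s., for every compact $K\subset D$,
\begin{equation}\label{En}
\int_K\int_0^\infty|M_u||Z_u|^q\,1\{|n+\log\Up_u|\le2\}\,(-d_u\log\Up_u)\,d^2z\to0,
\end{equation}
because the expectations are summable in $n$. The rest of the proof is deterministic.

Parametrize $\til\gamma$ so that it equals $\gamma$ on $[r,t]$, and fix $r'\in(r,s)$. For $u\in[s,t]$, let $J_u\subset\R$ be the image under $Z_u$ of the two sides of $\gamma[r',u]$. The two slit domains agree near this arc. By (F1) and Schwarz reflection, there is $\delta>0$ such that every $\psi_u=\til Z_u\circ Z_u^{-1}$ extends univalently to the $\delta$-neighborhood of $J_u$. It is real and increasing on the real axis, and $\psi_u(0)=0$. By the distortion theorem, the functions
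$$\log\frac{\psi_u'(w)}{\psi_u'(0)}\qquad\mbox{and}\qquad\log\frac{\psi_u(w)}{w\,\psi_u'(0)}$$
are uniformly Lipschitz on the $\delta/2$-neighborhood. They are real on $\R$ and vanish at $0$.

Choose $V$ at positive distance from the boundaries of both domains, and from the parts of both curves before time $r'$. Let $z\in V$, and suppose that one of the two integrands in (\ref{In}) is nonzero at $(u,z)$. Then $\dist(z,\gamma[r',u])\le C\eps_n$, so $\dist(Z_u(z),J_u)\le C\eps_n^{1/2}$ by Beurling's estimate. For large $n$ we obtain
$$\til\Up=\Up\,e^{O(Y)},\qquad \sin\til\theta=\sin\theta\;e^{O(|Z|)},\qquad \til\Theta=\Theta+2\pi k+O(Y).$$
The integer $k$ is constant by continuity. Since $\psi_u$ multiplies the capacity of a small slit at $0$ by $\psi_u'(0)^2$, we also have
$$-d_u\log\til\Up=4\psi_u'(0)^2\til P^2du=e^{O(|Z|)}(-d_u\log\Up).$$
Finally, $\rho$ is Lipschitz, and $Y\le|Z|\le C|Z|^q$. So the difference in the statement is bounded by a constant multiple of (\ref{En}). $\Box$

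\subsection{Reversibility}
{\bf Proof of Theorem \ref{rev} (ii).} Fix $f$ with compact support $K\subset\HH$. By (F5), Theorem \ref{main} applies to the reversed trace. Let $L_t$ be the part of its functional, tested against $f$, that is accumulated on $\gamma[0,t]$. Then $L$ is continuous, $L_0=0$, $L_\infty$ is square integrable, and $L$ has finite $p$-variation for some $p<2$. By Theorem \ref{main} (i), it suffices to show that $L$ is $(\F_t)$-adapted, and that
\begin{equation}\label{goal}
\EE[L_\infty-L_t\,|\,\F_t]=e^{i\pi\sigma}U_t .
\end{equation}

\no{\it Adaptedness.} Let $\gamma$ and $\til\gamma$ agree on $[0,t]$, and be conditionally independent afterwards. Apply Lemmas \ref{far} and \ref{compare} to their reversals. We get $\til L_s=e^{2\pi ik\sigma}L_s$ for $s<t$, and hence for $s=t$. So we need only show that $k=0$.

For small $u>0$, let $\theta,\Theta$ and $\til\theta,\til\Theta$ refer to the domains $\HH\sem\gamma[u,\infty)$ and $\HH\sem\til\gamma[u,\infty)$, with marked points $\gamma(u)$ and $0$. The domains agree in a fixed half-disc about $0$. There $\theta-\til\theta$ is harmonic, bounded by $\pi$, and zero on the common boundary. Let $\ell$ be the hyperbolic geodesic from $\gamma(u)$ to $0$ in the first domain. By the Gehring--Hayman theorem (\cite{Pom}), its diameter tends to $0$ with $u$. Beurling's estimate and the gradient estimate for harmonic functions give $|\nabla\theta-\nabla\til\theta|=o(1)/\Up$ on $\ell$, while $|\nabla\theta|=1/\Up$ there. So for small $u$, $\til\Theta-\Theta$ stays close to a single multiple of $2\pi$ along $\ell$. At $\gamma(u)$ this multiple is $2\pi k$. At $0$ the difference extends continuously by reflection, and it vanishes because both angles equal $\pi$ on the positive axis. Thus $k=0$.

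\vskip2mm
\no{\it Proof of (\ref{goal}).} Condition on $\F_t$. By (F5), the reversal of $\gamma[t,\infty)$ is an SLE$_\kappa$ trace in $D_t=\HH\sem\gamma[0,t]$ from $\infty$ to $\gamma(t)$. Tildes now refer to this process. We denote its time by $v$, and its tip by $\gamma(u(v))$, so that $u(v)\downarrow t$. With the branch $\til\Theta_0=\Theta_t+\pi$, we have $\til M_0=e^{i\pi\sigma}M_t$.

Proposition \ref{mart} applies under the conditional law, with the set $K\cap D_t$. Indeed, $\int_K|M_t|\,d^2z<\infty$ by Lemma \ref{shell}. For large $k$, $\til m_k$ is at most the area of the points of $K$ within $2\eps_k$ of $\gamma$. So (F2) shows that $\sum\eps_k^{d_\sigma-1}\EE[\til m_k|\F_t]^{1/2}$ has finite expectation. We obtain a conditionally $L^2$-bounded martingale $\til N$ with $\til N_0=e^{i\pi\sigma}U_t$.

Fix $v<\infty$, and split $f$ into a part supported near $\gamma[u(v),\infty)$ and a part supported away from it. The second part does not contribute to the limit of $\til A^{(n)}_v(f)$, by the argument for (\ref{farbound}) with $s=0$. It does not contribute in $\HH$ either, by Lemma \ref{far}. To the first part we apply Lemma \ref{compare}, comparing the domains $\HH$ and $D_t$. Here $k=0$, since the domains agree near the initial point $\infty$, and both angles equal $\pi$ on the positive axis. Hence $\til A^{(n)}_v(f)\to L_\infty-L_{u(v)}$.

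By Proposition \ref{mart}, there are times $v_j\to\infty$ with $\int_K|\til M_{v_j}|\,d^2z\to0$. At these times,
$$\til N_{v_j}=L_\infty-L_{u(v_j)}+\int f\til M_{v_j}\,d^2z.$$
Letting $j\to\infty$ gives $\til N_\infty=L_\infty-L_t$, and (\ref{goal}) follows. $\Box$

\section{Other Covariant Functionals}\label{classsec}
Consider an additive functional of SLE that transforms under conformal maps with the factor $|\phi'|^\delta e^{i\sigma\arg\phi'}$. If its mean has a density, then scaling and the domain Markov property force the conditional density to have the form
$$\Psi_t=\Up_t^{\delta-2}\,\sin^a\theta_t\;\psi(\theta_t)\,e^{i\sigma\Theta_t}.$$
The factor $\sin^a\theta_t$ is the order of the probability that the trace comes substantially closer to the point. It is therefore natural to require that $\psi$ be bounded.

\begin{Theorem}\label{class}
Let $\sigma\in\R$ and $\delta>d/2$, and let $\psi$ be a bounded Borel function that is not a.e.\ zero. Suppose that for every smooth $f$ with compact support in $\HH$ there is a continuous adapted process $L_t(f)$ such that
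\begin{enumerate}[(i)]
\item $L_t(f)=0$ until $\gamma$ meets the support of $f$;
\item $L(f)$ has locally finite $p$-variation for some $p<2$;
\item $L_t(f)+\int f\Psi_t\,d^2z$ is a local martingale.
\end{enumerate}
Then $\delta=d_\sigma$, $\sigma^2<\frac12+\frac4\kappa$, and $L$ is a constant multiple of $A^\sigma$.
\end{Theorem}
{\bf Proof.} Until $\gamma$ meets the support of $f$, $\int f\Psi_t\,d^2z$ is a local martingale. The change of variable $w=Z_t(z)$ puts all the time dependence on the smooth test function. It\^o's formula at $t=0$ then shows that, in the sense of distributions,
\begin{equation}\label{eig}
\frac\kappa2\psi''+(4\cot\theta+i\kappa\sigma)\psi'=4(\delta-d_\sigma)\psi .
\end{equation}
So we may take $\psi$ analytic on $(0,\pi)$. The endpoints are regular singular points, with exponents $0$ and $-a<0$. Being bounded, $\psi$ is analytic there too, and hence Lipschitz.

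By (\ref{star}) and (\ref{eig}), $\Up^{\delta-d}e^{i\sigma\Theta}\psi(\theta)$ is a $\PP^*$-martingale in the time $s$. If $\theta^x$ solves (\ref{star}) with initial value $x$, this says
$$\psi(x)=e^{4(d-\delta)s}\,\EE^*\big[e^{i\sigma\sqrt\kappa B_s}\psi(\theta^x_s)\big].$$
Drive $\theta^x$ and $\theta^y$ by the same $B$. Since $\cot'\le-1$, we have $|\theta^x_s-\theta^y_s|\le e^{-4s}|x-y|$. So $|\psi(x)-\psi(y)|\le Ce^{4(d-\delta-1)s}$, which tends to $0$ because $d-\delta<d/2<1$. Thus $\psi$ is a nonzero constant, and (\ref{eig}) gives $\delta=d_\sigma$. Now Theorem \ref{main} (i) identifies $L$. $\Box$

\end{document}
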